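# Nonlinear inverse problems with error in the operator: minimax rates and the design of calibration experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a signal from its noisy image under an unknown, possibly nonlinear, ill-posed operator. The operator is accessible only through $m$ noisy calibration experiments, whose inputs are chosen by the statistician. We determine the minimax rate over Sobolev balls, with no logarithmic gap. If the experiments are run in a fixed number $r$ of rounds, the rate is a power of $1/\log m$. Above an explicit regularity threshold its exponent grows geometrically with $r$, and of order $\log\log m$ rounds are necessary and sufficient to reach the optimal polynomial rate. That rate contains two new terms, which are the exact price of having no access to the adjoint. We apply the results to blind deconvolution with an unknown detector response and to an elliptic equation with unknown coefficients.

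## 1 Introduction

### 1.1 Motivation

We wish to estimate an element $f$ of a Hilbert space $\mathbb H$ from
$$y=K(f)+n^{-1/2}\dot W, \tag{1.1}$$
where $K$ takes values in a Hilbert space $\mathbb G$ and $\dot W$ is a Gaussian white noise on $\mathbb G$. The operator $K$ is unknown and need not be linear. To learn about it, we may feed the instrument with trial functions $u_1,\dots,u_m$ and record
$$Y_i=K(u_i)+\delta\dot W_i,\qquad i=1,\dots,m, \tag{1.2}$$
with independent white noises $\dot W_i$. Two examples are treated in Section 4.

*Blind deconvolution.* Here $K(f)=\phi(g\star f)$. Neither the blur $g$ nor the response $\phi$ of the detector is known.

*Elliptic equations.* Here $K(f)$ solves an equation with potential $f$. The other coefficients and the source term are unknown.

For linear $K$, the effect of an error in the operator was determined by Efromovich and Koltchinskii [10], Cavalier and Hengartner [4], Hoffmann and Reiß [12], and Delattre, Hoffmann, Picard and Vareschi [7]; see also Trabs [21]. The observation $K+\delta\dot B$ of [7, 10, 12], where $\dot B$ is a white noise, amounts to running (1.2) once on every vector of a basis. The number and the choice of the experiments play no role there, and linearity transfers what is learnt on the basis to $f$.

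This transfer fails for nonlinear $K$. The statistical theory of nonlinear inverse problems [18] takes $K$ as known, or bounds the error in terms of the accuracy of a given estimate of $K$ [9]. Such an estimate is costly: finitely smooth operators cannot be learnt at any polynomial rate in $m$ [1, 14]. Solving a single equation may be much easier, and this motivates surrogates that are refined along the way [11]; see [15] for a survey of operator learning in inverse problems. To our knowledge, the best achievable accuracy has not been determined. We pursue three goals:

i) to find the minimax rate for $f$ in terms of $n$, $m$ and $\delta$, over all designs and all estimators;

ii) to find how this rate depends on the number of rounds of experiments;

iii) to separate the effect of nonlinearity from that of the missing adjoint.

### 1.2 Main results and organisation of the paper

Section 2 introduces a class of operators with degree of ill-posedness $\nu$ and differentiability of order $p$, acting on signals of smoothness $s$ in dimension $d$. It also describes the procedures. Section 3 gives matching upper and lower bounds, governed by
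$$q=\frac{ps}{s+\nu}.$$

Their meaning is clearest when an experiment is as accurate as the data, that is $\delta=n^{-1/2}$. Let $N_n=n^{d/(2s+2\nu+d)}$ be the effective dimension of the problem. The number $m$ of experiments needed to reach the rate available for known $K$ is then as follows.

| Operator | Design | Experiments needed |
|---|---|---|
| linear ($s\ne d/2$) | fixed or sequential | $m\asymp N_n$ |
| nonlinear, $q>1$ | sequential | $m\asymp N_n$ |
| nonlinear, $q>1$ | $r$ rounds, $r$ fixed | $\log m\asymp N_n^{1/q^r}$ |
| nonlinear, $q\le1$ | fixed or sequential | $\log m\asymp N_n$ |
| nonlinear, $q>1$ | sequential, with the adjoint | $m\lesssim\log n$ |

Section 4 treats the examples and Section 5 contains the proofs.

## 2 Estimation by local calibration

### 2.1 The class of operators

Let $(e_k)_{k\ge1}$ and $(g_k)_{k\ge1}$ be orthonormal bases of the real spaces $\mathbb H$ and $\mathbb G$. Writing $x_k$ for coordinates, we set in either space
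$$\|x\|_t^2=\sum_k k^{2t/d}x_k^2,\qquad \|x\|=\|x\|_0 .$$
For trigonometric functions or spherical harmonics ordered by degree, these are Sobolev norms in dimension $d$. For real $N\ge1$, $V_N$ is the span of the basis vectors of index $k\le N$, and $P_N$ is the orthogonal projector onto it.

Fix $s>0$, $\nu\ge0$, $p>1$ and $Q\ge1$. The signal lies in $\mathcal W^s=\{f:\|f\|_s\le1\}$, and $K$ is defined on $\mathbb B=\{x:\|x\|<2\}$. On $\mathbb H$ we abbreviate $|x|=\|x\|_{-\nu}$.

**Assumption 2.1 (Degree of ill-posedness).** For $x,x'\in\mathbb B$ and $f\in\mathcal W^s$,
$$Q^{-1}|x-x'|\le\|K(x)-K(x')\|\le Q|x-x'|,\qquad \|K(f)\|_{s+\nu}\le Q .$$

**Assumption 2.2 (Regularity).** Let $l$ be the largest integer strictly smaller than $p$. The map $K$ is $l$ times Fréchet differentiable on $\mathbb B$, and
$$[K]_p:=\sup_{x\ne x'}\frac{\|D^lK(x)-D^lK(x')\|}{\|x-x'\|^{p-l}}\le Q .$$

We write $\mathcal G(Q)$ for the class of such operators. The blockwise SVD operators of [7] belong to it for every $p$ and a suitable $Q$.

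A *design with $r$ rounds* runs at most $m$ experiments (1.2) in $r$ consecutive batches. The trial functions of a batch lie in $\mathbb B$. They may depend on $y$, on the outputs of earlier batches and on an independent random seed. The case $r\ge m$ is fully sequential. The minimax risk is
$$\mathcal R_r=\inf\ \sup_{f\in\mathcal W^s,\ K\in\mathcal G(Q)}\mathbb E\|\widehat f-f\|^2 ,$$
where the infimum is over all designs with $r$ rounds and all estimators.

### 2.2 Reconstruction with noisy data

A *dictionary of level $N$* is a compact set of pairs $(x,z)\in\mathcal W^s\times V_N$, in which $z$ is a prediction of $P_NK(x)$. To *match* a dictionary is to select a pair minimising $\|P_Ny-z\|$ and to return its $x$. We use three kinds of dictionaries.

*Net dictionary.* The $x$ run over a finite net of $\mathcal W^s$. Each $z$ is the average of $P_NY_i$ over repeated experiments at $x$.

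*Affine dictionary around $x$.* Draw $\omega_1,\dots,\omega_M$ uniformly on the unit sphere of $(V_N,|\cdot|)$. Let $Y_i^\pm$ be the outputs at $x\pm\tau\omega_i$, projected on $V_N$, and let $\widehat a$ be the average of $M$ projected outputs at $x$. Put
$$\widehat L\xi=\frac{\lfloor N\rfloor}{M}\sum_{i=1}^M\frac{Y_i^+-Y_i^-}{2\tau}\,\langle\omega_i,\xi\rangle_{-\nu}. \tag{2.1}$$
The pairs are $(x+\xi,\widehat a+\widehat L\xi)$, with $\xi\in V_N$, $|\xi|\le\rho$ and $x+\xi\in\mathcal W^s$. Matching is then a convex program.

*Polynomial dictionary.* The affine prediction is replaced by an estimated Taylor polynomial of degree $l$.

The sequential procedure matches a net dictionary of bounded size. It then matches affine dictionaries of increasing levels, each centred at the previous output. When few rounds are available, we use polynomial dictionaries instead. The tuning is given in Section 5.2.

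## 3 Main results

### 3.1 Minimax rates of convergence

Throughout, $n\ge1$, $m\ge16$ and $0<\delta\le1$. The positive constants $c,C,\epsilon$, and those implicit in $\lesssim$ and $\asymp$, depend on $d,s,\nu,p,Q$ only. Set
$$\psi_n=n^{-\frac{2s}{2s+2\nu+d}},\qquad
\psi_{m,\delta}=\Big(\frac{\delta^2}{m}\Big)^{\frac{2s}{2s+2\nu+d}}\vee\Big(\frac{\delta^2}{m}\Big)^{\frac{s}{d+\nu p/(p-1)}}\vee m^{-\frac{2s}{d}} .$$

**Theorem 3.1 (Upper bounds).**

(i) If $q>1$ and $r\ge C\log\log m$, then $\mathcal R_r\lesssim\psi_n\vee\psi_{m,\delta}$.

(ii) If $q>1$, then $\mathcal R_r\lesssim\psi_n\vee(c\log m)^{-2sq^r/d}\vee m^{-\epsilon}$ for every $r\ge1$.

(iii) For every $q$, $\mathcal R_1\lesssim\psi_n\vee(\log m)^{-2s/d}$.

**Theorem 3.2 (Lower bounds).** There is $Q_0=Q_0(d,s,\nu,p)$ such that the following hold for $Q\ge Q_0$ and every $r\ge1$.

(i) If $q>1$, then $\mathcal R_r\gtrsim\psi_n\vee\psi_{m,\delta}$.

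(ii) If $q>1$, then $\mathcal R_r\gtrsim(C\log m)^{-2sq^r/d}$.

(iii) If $q\le1$, then $\mathcal R_r\gtrsim\psi_n\vee(\log m)^{-2s/d}$.

Thus, for $q>1$, the sequential minimax rate is exactly $\psi_n\vee\psi_{m,\delta}$. For fixed $r$ it is exactly $\psi_n\vee(\log m)^{-2sq^r/d}$. The next result shows where these rates come from.

**Theorem 3.3 (Linear operators; access to the adjoint).** Let $Q\ge Q_0$.

(i) Restrict $\mathcal G(Q)$ to linear operators and let $s\ne d/2$. For every $r\ge1$ the minimax risk is of order $\psi_n\vee\psi_{m,\delta}$, with $p/(p-1)$ replaced by $1$. A fixed design attains it.

(ii) Let $q>1$. Suppose that an experiment may, at our choice, return $DK(u)^*w+\delta\dot W_i$ instead of (1.2), for any $u\in\mathbb B$ and $\|w\|\le1$. If $m\ge C\log(n+1)$, the sequential minimax risk over $\mathcal G(Q)$ is of order $(n^{-1}+\delta^2/m)^{2s/(2s+2\nu+d)}$.

### 3.2 Discussion

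#### The three terms of the sequential rate

The first term of $\psi_{m,\delta}$ is the known-operator rate at noise level $\delta/\sqrt m$. By Theorem 3.3(ii), the other two are due to the missing adjoint. The third says that resolving $N$ coefficients takes $N$ experiments, however accurate they are. The second says that it also takes $N^2(\delta/H)^2$ experiments, where $H=N^{-\nu p/((p-1)d)}$ is the radius within which $K$ is nearly affine on $V_N$.

Two smoothness thresholds result. Polynomial rates exist if and only if $s>\nu/(p-1)$. The second term is dominated by the first if and only if $s\ge d/2+\nu/(p-1)$.

#### The role of interaction

For linear operators a fixed design is optimal, which supports the passive model of [7, 10, 12]. For nonlinear operators, every method trained on experiments chosen in advance has a logarithmic rate. This applies to learnt surrogates and to learnt inverse maps alike. When $q>1$, each further round multiplies the exponent by $q$. Parts (ii) of Theorems 3.1 and 3.2 are uniform in $r$. They show that the number of rounds needed for a calibration error polynomially small in $m$ is
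$$\log_q\frac{\log m}{\log\log m}+O(1).$$

#### Relation to other works

A search over a net followed by a local method is used for known operators by Alberti and Santacesaria [2]. Multilevel iterations under stability constraints are analysed by de Hoop, Qiu and Scherzer [6]. The random direction estimate (2.1) goes back to Nemirovski and Yudin [17].

Hidden bumps are the standard device for lower bounds in operator learning [1, 14]. Chaining hidden directions in order to count rounds is an idea of Nemirovski [16].

Dereziński, Epperly and Meyer [8] showed that an $N\times N$ system needs $N$ exact products when the transpose is unavailable. Proposition 5.5 below gives a counterpart for noisy products with a rectangular matrix. It stops a likelihood ratio before too much is learnt, in the spirit of Simchowitz, El Alaoui and Recht [20]. A quadratic cost in the dimension also arises in noisy derivative-free optimisation [19].

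#### Limitations

The procedures use $s,\nu,p$ and $Q$; we do not address adaptation. The lower bounds concern the whole class $\mathcal G(Q)$, whose elements need not be onto, and smaller families may admit faster rates. For $r$ growing with $m$ but below $C\log\log m$, we give bounds and not the exact order.

## 4 Applications

### 4.1 Blind spherical deconvolution with an unknown detector

Let $\mathbb H=\mathbb G=L^2(\mathbb S^2)$, $d=2$ and $K(f)=\phi(g\star f)$. Here $g$ is a law on $SO(3)$ that is ordinary smooth of degree $\nu>1$ in the sense of [7], so that $\|g\star h\|_{t+\nu}\asymp\|h\|_t$ for all $t$. The response $\phi$ is smooth with $\phi'>0$.

*Checking Assumptions 2.1 and 2.2.* Since $\nu>1$, the blur maps $\mathbb B$ into a bounded set of continuous functions. On that set $\phi'$ is bounded above and below, which gives the two-sided inequality. Composition with $\phi$ maps bounded sets of $H^{s+\nu}$ to bounded sets, and it is smooth on $C(\mathbb S^2)$. Hence $K\in\mathcal G(Q)$ for every $p$, with $Q$ depending on $p$ and on bounds for $g$ and $\phi$.

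For $s>1$ and $p$ large, Theorem 3.1(i) gives the rate $(n^{-1}+\delta^2/m)^{s/(s+\nu+1)}\vee m^{-s}$. The procedure uses neither the block structure nor the form of $K$.

### 4.2 An elliptic equation with unknown coefficients

On the torus $\mathbb T^d$, $d\le3$, let $K(f)=u_f$ solve
$$\mathcal A_fu_f:=-\operatorname{div}(a\nabla u_f)+(V+\varepsilon f)u_f=h .$$
The functions $a,V,h$ are smooth, positive and unknown, and $\varepsilon>0$ is small.

*Checking Assumptions 2.1 and 2.2.* Since $H^2\subset L^\infty$, the operator $\mathcal A_f$ is an isomorphism $H^2\to L^2$ for $f\in\mathbb B$, with an inverse that is analytic in $f$. By duality it is also an isomorphism $L^2\to H^{-2}$. The functions $u_f$ are uniformly close to $u_0>0$. So $u_f$ and $1/u_f$ are bounded in the algebra $H^2$, and they act as multipliers on $H^{-2}$. The identity
$$\mathcal A_f(u_f-u_{f'})=-\varepsilon(f-f')u_{f'}$$
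then gives the two-sided inequality with $\nu=2$. Elliptic regularity bounds $\|u_f\|_{s+2}$. Hence Theorem 3.1 applies for every $p$.

## 5 Proofs

### 5.1 Preliminary estimates

*Preparation.* Replacing $(s,\nu)$ by $(s/d,\nu/d)$, we assume $d=1$. Put
$$\eta_N=N^{-s-\nu},\qquad H_N=N^{-\nu p/(p-1)},\qquad \kappa=s-\frac{\nu}{p-1},\qquad\alpha=1\wedge(p-1).$$
Then $H_N/\eta_N=N^\kappa$, and $q>1$ if and only if $\kappa>0$.

For $x\in V_N$ and $f\in\mathcal W^s$,
$$\|x\|\le N^\nu|x|,\qquad |f-P_Nf|\le\eta_N,\qquad\|(I-P_N)K(f)\|\le Q\eta_N. \tag{5.1}$$
By Hölder's inequality, for $f,f'\in\mathcal W^s$ and $a\ge1$,
$$|f-f'|\le a\eta_N\ \Longrightarrow\ \|f-f'\|\le2aN^{-s}. \tag{5.2}$$
Gaussian concentration gives, for $t\ge N$,
$$\mathbb P\big(\|P_N\dot W\|>3\sqrt t\big)\le e^{-t}. \tag{5.3}$$
We also use [5, Theorem II.13]: the singular values of an $M\times N$ standard Gaussian matrix, $M\ge N$, lie between $\sqrt M-2\sqrt N$ and $\sqrt M+2\sqrt N$. Each of these two bounds fails with probability at most $e^{-N/2}$.

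**Lemma 5.1.** Let $A=Q(5+4Q)$. Consider a dictionary of level $N$ such that

(a) $\|P_N(y-K(f))\|\le\eta_N$;

(b) $\|z-P_NK(x)\|\le\eta_N$ for all its pairs;

(c) one of its pairs $(x^*,z^*)$ has $|x^*-f|\le2\eta_N$.

If $(\widehat x,\widehat z)$ minimises $\|P_Ny-z\|$ to within $\eta_N$, then $|\widehat x-f|\le A\eta_N$.

*Proof.* We have $\|P_Ny-z^*\|\le(2+2Q)\eta_N$, hence $\|P_N(K(\widehat x)-K(f))\|\le(5+2Q)\eta_N$. Add the two tails from (5.1) and apply Assumption 2.1. ∎

If $9N\le n\eta_N^2$, then by (5.3) condition (a) holds at all levels up to $N$, with probability at least $1-e^{-N}$. This inequality will hold in every application, and we do not mention (a) again.

Our estimators lie in $\mathcal W^s$, so their loss is at most $4$. By (5.2), the risk is $O(N^{-2s})$ as soon as $|\widehat f-f|\le A\eta_N$ outside an event of probability $O(N^{-2s})$. When $N$ is bounded by a constant, $\widehat f=0$ suffices.

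**Lemma 5.2.** There is a set $\mathcal N_N\subset\mathcal W^s\cap V_N$ with $\log\#\mathcal N_N\le CN$ such that every $f\in\mathcal W^s$ is within $2\eta_N$ of it in the norm $|\cdot|$.

*Proof.* In $(V_N,|\cdot|)$, the set $\mathcal W^s\cap V_N$ is an ellipsoid with semi-axes $k^{-s-\nu}\ge\eta_N$. Comparing volumes, a maximal $\eta_N$-separated subset has at most $3^N\prod_{k\le N}(N/k)^{s+\nu}\le3^Ne^{(s+\nu)N}$ points. Conclude with (5.1). ∎

For $x\in\mathcal W^s$, define $F(\xi)=P_NK(x+\xi)$ on the ball $|\xi|<H_N$ of the Euclidean space $(V_N,|\cdot|)$. By (5.1), $x+\xi\in\mathbb B$. The map $F$ is $Q$-Lipschitz.

**Lemma 5.3.** There is $C_1\ge1$ such that $\|DF(\xi)-DF(0)\|\le C_1(|\xi|/H_N)^\alpha$ for $|\xi|\le H_N/2$.

*Proof.* The map $\widetilde F(\xi)=F(H_N\xi)/H_N$ is $Q$-Lipschitz on the unit ball, and
$$[\widetilde F]_p\le QN^{\nu p}H_N^{p-1}=Q.$$
This settles $p\le2$. For $p>2$, take $|\xi|\le1/2$ and $|\omega|=1$. The Taylor polynomial of degree $l-1$ of $t\mapsto D\widetilde F(\xi+t\omega)$ at $0$ is bounded by $2Q$ on $[-1/4,1/4]$. Its linear coefficient is therefore bounded by a constant, and so is $\|D^2\widetilde F(\xi)\|$. ∎

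**Lemma 5.4.** Let $\tau<H_N$. The mean of $\widehat L$ in (2.1) is the average of $DF$ over the ball of radius $\tau$. For $N\le t\le M$, with probability at least $1-e^{-t}$,
$$\|\widehat L-\mathbb E\widehat L\|\le C\big(1+\sqrt N\delta/\tau\big)\sqrt{t/M}.$$

*Proof.* The first claim is the divergence theorem. Let $N'=\lfloor N\rfloor$. For unit vectors $\xi$ and $z$, the quantity $\langle z,\widehat L\xi\rangle$ is the average of $M$ independent copies of
$$\sqrt{N'}\langle\omega,\xi\rangle_{-\nu}\times\sqrt{N'}\,\frac{\langle z,Y^+-Y^-\rangle}{2\tau}.$$
The first factor has bounded subgaussian norm. The second is $\sqrt{N'}$ times the sum of an odd $Q$-Lipschitz function of $\omega$ and a centred Gaussian variable of variance at most $\delta^2/\tau^2$. By concentration on the sphere, its subgaussian norm is at most $C(1+\sqrt N\delta/\tau)$.

The product is therefore subexponential. Apply Bernstein's inequality, with a union bound over two $1/4$-nets of at most $9^N$ points each [23, Chapters 2, 4 and 5]. ∎

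### 5.2 Proof of Theorem 3.1

#### The sequential rate (i)

• *The levels.* Let
$$N=c\min\Big\{\big(n\wedge m\delta^{-2}\big)^{\frac1{1+2s+2\nu}},\ \big(m\delta^{-2}\big)^{\frac1{2+2\nu p/(p-1)}},\ m\Big\},$$
so that $N^{-2s}\asymp\psi_n\vee\psi_{m,\delta}$. For any $\gamma>0$, a small enough $c$ ensures
$$\frac Nm+\frac{\delta^2N^2}{mH_N^2}+\frac{\delta^2N}{m\eta_N^2}+\frac{N}{n\eta_N^2}\le\gamma^2. \tag{5.4}$$
We shall fix first a large constant $\bar N\ge4$ and then a small $\gamma$. We may assume $N>\bar N$.

Let $\beta=(s+\nu)(1+1/\alpha)$ and $\theta=\min\{\kappa/(2\beta),1/(8\beta),1/2\}$. Define the levels backwards by
$$N_J=N,\qquad N_{j-1}=N_j/\lambda_j,\qquad\lambda_j=2\min(N_j,N/N_j)^\theta,$$
and stop at the first level $N_0\le\bar N$. Then $N_0\ge1$.

While $N_j\ge\sqrt N$, each step multiplies $\log(N/N_j)$ by $1+\theta$ and adds $\log2$. Afterwards, each step multiplies $\log N_j$ by at most $1-\theta$. Hence $J\lesssim\log\log m$. Also $J\le1+\log_2N$.

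We construct $x_j\in\mathcal W^s\cap V_{N_j}$ such that, with high probability,
$$|x_j-f|\le A\eta_{N_j}. \tag{5.5}$$

• *The initial round.* Share $m/2$ experiments equally among the points of $\mathcal N_{N_0}$, whose number is bounded. Use (5.3) with $t=N$, and (5.4). All averages then have error at most $C\gamma\eta_N\le\eta_{N_0}$, with probability at least $1-Ce^{-N}$. Lemma 5.1 gives (5.5) for $j=0$.

• *Round $j\ge1$.* Match the affine dictionary of level $N_j$ around $x_{j-1}$, with parameters
$$\rho_j=(A+1)\eta_{N_{j-1}},\qquad\tau_j=H_{N_j}(\varepsilon_j/C_1)^{1/\alpha},\qquad M_j=\Big\lfloor\frac m{40}\Big(\frac{N_j}N\Big)^{1/4}\Big\rfloor,$$
where
$$\varepsilon_j=\frac{\eta_{N_j}}{4\rho_j}=\frac{\lambda_j^{-s-\nu}}{4(A+1)}.$$
Since $\lambda_j\ge2$, these rounds use $3\sum_jM_j\le m/2$ experiments. Given (5.5) at level $j-1$, condition (c) holds with $x^*=P_{N_j}f$. It remains to check (b).

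We have $\rho_j/\tau_j\le C\lambda_j^\beta N_j^{-\kappa}\le C\bar N^{-\kappa/2}$, which is at most $1$ for large $\bar N$. By Lemma 5.3, $\|DF-DF(0)\|\le\varepsilon_j$ on the ball of radius $\tau_j$. Hence
$$\|\mathbb E\widehat L-DF(0)\|\le\varepsilon_j,\qquad\|F(\xi)-F(0)-DF(0)\xi\|\le\varepsilon_j\rho_j\quad\text{for }|\xi|\le\rho_j .$$

Let $t_j=\sqrt{NN_j}$. By (5.4), $N_j\le t_j\le M_j$ and $t_j/M_j\le80(N/m)(N_j/N)^{1/4}$. Apply Lemma 5.4 and (5.3) conditionally on the past. With probability at least $1-2e^{-t_j}$,
$$\|\widehat L-\mathbb E\widehat L\|\le C\lambda_j^{(s+\nu)/\alpha}\Big(\frac{N_j}N\Big)^{1/8}\Big(1+\frac{\sqrt N\delta}{H_N}\Big)\sqrt{\frac Nm}\le C\gamma\,\lambda_j^\beta\Big(\frac{N_j}N\Big)^{1/8}\varepsilon_j\le\varepsilon_j$$
and
$$\|\widehat a-F(0)\|\le3\delta\sqrt{t_j/M_j}\le C\gamma\eta_N\le\eta_{N_j}/4 .$$
Here we used $\lambda_j^\beta\le2^\beta(N/N_j)^{1/8}$ and took $\gamma$ small.

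The prediction error is thus at most $\eta_{N_j}/4+3\varepsilon_j\rho_j=\eta_{N_j}$, which is (b). Lemma 5.1 gives (5.5).

The total probability of failure is at most $Ce^{-N}+2Je^{-\sqrt N}\lesssim N^{-2s}$. Take $\widehat f=x_J$. ∎

#### A single round (iii)

In (ii) and (iii) we may assume $m$ large. Every trial function is repeated $\lceil m^{1/4}\rceil$ times. By (5.3), at levels up to $m^{1/8}$, all averages have error at most $3m^{-1/16}$ with probability at least $1-m\exp(-m^{1/8})$. We work on this event.

Take $N=c\min(\log m,n^{1/(1+2s+2\nu)})$, with $c$ so small that $\#\mathcal N_N\le\sqrt m$. The net dictionary on $\mathcal N_N$ satisfies (b) and (c), and Lemma 5.1 gives (iii). ∎

#### A limited number of rounds (ii)

Let $N_0=c\log m$, with $\#\mathcal N_{N_0}\le\sqrt m$, and let $N^*=\min(m^{\epsilon'},cn^{1/(1+2s+2\nu)})$ for a small $\epsilon'>0$. If $N^*\le N_0$, the claim follows from (iii). Otherwise put
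$$N_j=\min(c_2N_{j-1}^q,N^*),\qquad c_2^{s+\nu}=\frac1{2Q(2A)^p}.$$
Stop after $r$ rounds, or earlier if $N^*$ is reached. With $c_3=c_2^{1/(q-1)}$, we have $c_3N_j=(c_3N_0)^{q^j}$ as long as $N_j<N^*$. So the levels increase, there are $O(\log\log m)$ of them, and the last is at least $\min\{(c_3N_0)^{q^r},N^*\}$.

The *centres* of round $1$ are the points of $\mathcal N_{N_0}$. The only centre of round $j\ge2$ is the output of round $j-1$. By induction, some centre $x$ of round $j$ satisfies $|x-f|\le A\eta_{N_{j-1}}$. By (5.2), it then satisfies
$$\|x-P_{N_j}f\|\le\rho_j:=2AN_{j-1}^{-s}\le1.$$

For a centre $x$, let $\Pi_x$ be the Taylor polynomial of degree $l$ of $\xi\mapsto P_{N_j}K(x+\xi)$ on $V_{N_j}$. For $\|\xi\|\le\rho_j$, its error is at most $Q\rho_j^p\le\eta_{N_j}/2$, by the choice of $c_2$.

To estimate $\Pi_x$, put $h=m^{-1/(16p)}$. Run experiments at the points $x+h\sum_{k\le N_j}b_ke_k$, where the $b_k\ge0$ are integers with $\sum_kb_k\le l$. There are at most $(N_j+1)^l$ such points per centre, so the total budget is below $m$ for small $\epsilon'$. Let $\Delta^b$ be the forward difference of multi-order $b$ of the measured values at $x$, and set
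$$\widehat\Pi_x(\xi)=\sum_b\Delta^b\prod_k\binom{\xi_k/h}{b_k}.$$
This is Newton's interpolation formula, which reproduces polynomials of degree $l$. The measured values differ from those of $\Pi_x$ by at most $Q(lh)^p+3h^p$. Hence, for $\|\xi\|\le1$ and small $\epsilon'$,
$$\|\widehat\Pi_x(\xi)-\Pi_x(\xi)\|\le CN_j^lh^{p-l}\le\eta_{N_j}/2 .$$

Form the dictionary of all pairs $(x+\xi,\widehat\Pi_x(\xi))$, with $x$ a centre, $\xi\in V_{N_j}$, $\|\xi\|\le\rho_j$ and $x+\xi\in\mathcal W^s$. It satisfies (b) and (c). Lemma 5.1 completes the induction, and the value of the last level gives (ii). ∎

### 5.3 Proof of Theorem 3.2

In this section the constants do not depend on $Q$, and $|\cdot|$ also denotes the Euclidean norm.

#### Preliminaries: a Bayesian inequality

Let $M=10N$ and $\mu=(\sqrt N/4,0,\dots,0)^T\in\mathbb R^M$. Draw $v$ uniformly in $\{\pm N^{-1/2}\}^N$ and, independently, an $M\times N$ standard Gaussian matrix $\Gamma$. Put
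$$B=\Gamma(I-vv^T)+\mu v^T,\qquad\text{so that } Bv=\mu .$$

**Proposition 5.5.** An observer chooses $w_1,\dots,w_m$ sequentially in the unit ball of $\mathbb R^N$ and receives $Bw_t+\sigma\zeta_t$, where $\sigma>0$ and the $\zeta_t$ are independent standard Gaussian vectors. There is an absolute $c>0$ with the following property. If $N\ge1/c$ and $m\le cN(1+\sigma^2)$, then every estimator satisfies
$$\mathbb P(|\widehat v-v|\ge1/2)\ge3/4 .$$

*Proof.* Let $\mathcal F_t$ be generated by the observer's seed and the first $t$ outputs. Let $\mathbb P_v$ be the law of the experiment given $v$, and $\mathbb Q$ its law when $B$ is a standard Gaussian matrix. Then $\mathbb P_v$ is $\mathbb Q$ conditioned on $Bv=\mu$.

• *The posterior under $\mathbb Q$.* Given $\mathcal F_t$, the rows of $B$ are independent and Gaussian, with common covariance
$$\Sigma_t=\Big(I+\sigma^{-2}\sum_{i\le t}w_iw_i^T\Big)^{-1}.$$
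This matrix is $\mathcal F_{t-1}$-measurable. Since $\Sigma_{t-1}\preceq I$ and $|w_t|\le1$,
$$\operatorname{tr}(\Sigma_{t-1}-\Sigma_t)=\frac{|\Sigma_{t-1}w_t|^2}{\sigma^2+w_t^T\Sigma_{t-1}w_t}\le\frac1{1+\sigma^2}.$$
So $R=I-\Sigma_m$ satisfies $0\preceq R\preceq I$ and $\operatorname{tr}R\le cN$.

Fix $v$. Put $b_t=1-v^T\Sigma_tv$ and $Z_t=\mathbb E_{\mathbb Q}[Bv\mid\mathcal F_t]$. The sequence $b_t$ is predictable and nondecreasing, with $b_0=0$. Given $\mathcal F_t$, the vector $Bv$ has law $\mathcal N(Z_t,(1-b_t)I)$. Given $\mathcal F_{t-1}$, the increment $Z_t-Z_{t-1}$ has law $\mathcal N(0,(b_t-b_{t-1})I)$.

Write $\varphi_a$ for the density of $\mathcal N(0,aI)$ on $\mathbb R^M$. By Bayes' formula,
$$\frac{d\mathbb P_v}{d\mathbb Q}\Big|_{\mathcal F_t}=\mathcal L(b_t,Z_t),\qquad\mathcal L(b,z)=\frac{\varphi_{1-b}(\mu-z)}{\varphi_1(\mu)} .$$

• *The stopped likelihood ratio.* Let $b=1/160$ and $t^*=\max\{t\le m:b_t\le b\}$. This is a stopping time because $b_t$ is predictable. With an independent standard Gaussian vector $\zeta$, set
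$$Z^*=Z_{t^*}+\sqrt{b-b_{t^*}}\,\zeta.$$
For every $a\in\mathbb R^M$, the process $\exp(\mathrm i\langle a,Z_t\rangle+|a|^2b_t/2)$ is a bounded $\mathbb Q$-martingale. By optional stopping, $Z^*$ has law $\mathcal N(0,bI)$ under $\mathbb Q$.

Convolving Gaussian densities gives $\mathbb E_{\mathbb Q}[\mathcal L(b,Z^*)\mid\mathcal F_{t^*}]=\mathcal L(b_{t^*},Z_{t^*})$. Jensen's inequality and a Gaussian integral then yield
$$\mathbb E_{\mathbb Q}\mathcal L(b_{t^*},Z_{t^*})^2\le(1-b^2)^{-M/2}\exp\Big(\frac{b|\mu|^2}{1+b}\Big)\le e^{10Nb^2+bN/16}=e^{bN/8}. \tag{5.6}$$

• *Conclusion.* Let $\widehat u$ be a unit vector collinear with $\widehat v$, and let
$$\mathcal E_v=\{v^TRv>b\}\cup\{\langle\widehat u,v\rangle^2>b\}.$$
Since $\{v^TRv>b\}=\{t^*<m\}$, the event $\mathcal E_v$ belongs to $\mathcal F_{t^*}$.

Under $\mathbb Q$, the law of $(R,\widehat u)$ does not involve $v$. For a fixed matrix $0\preceq S\preceq I$ and a standard Gaussian vector $\zeta$, the bound $\cosh x\le e^{x^2/2}$ gives
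$$\mathbb E_v\,e^{Nv^TSv/4}=\mathbb E\,e^{\langle\sqrt Nv,(S/2)^{1/2}\zeta\rangle}\le\mathbb E\,e^{\zeta^TS\zeta/4}=\det(I-S/2)^{-1/2}\le e^{\operatorname{tr}S/2}.$$
Apply this with $S=R$ and with $S=\widehat u\widehat u^T$. For $c\le b/8$, Markov's inequality gives $\mathbb E_v\mathbb Q(\mathcal E_v)\le3e^{-3bN/16}$. By Cauchy–Schwarz and (5.6),
$$\big(\mathbb E_v\mathbb P_v(\mathcal E_v)\big)^2\le3e^{-bN/16},$$
which is below $1/16$ for large $N$. Outside $\mathcal E_v$ we have $|\widehat v-v|\ge\sqrt{1-b}$. ∎

#### Preliminaries: operators acting on one block

Let $\Lambda x=\sum_kk^{-\nu}x_kg_k$. For an integer $N$, put
$$\pi_Nx=(k^{-\nu}x_k)_{N<k\le2N}\in\mathbb R^N,\qquad\eta=(2N)^{-s-\nu}.$$
Let $\Psi:\mathbb R^N\to\mathbb R^{M'}$, with $M'\le11N$, satisfy $\Psi(0)=0$ and $[\Psi]_p\le CN^{\nu p}$. Assume that $\Psi$ is bi-Lipschitz with constant $C$. Define
$$K_\Psi(x)=\sum_{k\notin(N,2N]}k^{-\nu}x_k\,g_{2k}+\sum_{i\le M'}\Psi_i(\pi_Nx)\,g_{2i-1}.$$

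Then $K_\Psi\in\mathcal G(Q_0)$ for a constant $Q_0$. Indeed, the two sums are orthogonal, which gives the two-sided inequality. The bound $|\pi_Nf|\le\eta_N$ on $\mathcal W^s$ controls $\|K_\Psi(f)\|_{s+\nu}$. The bound $|\pi_Nx|\le N^{-\nu}\|x\|$ controls $[K_\Psi]_p$.

For a unit vector $v$, let $f_v\in\mathcal W^s$ be supported on the block $(N,2N]$, with $\pi_Nf_v=\eta v$. We have $\|\widehat f-f_v\|\ge N^\nu|\pi_N\widehat f-\eta v|$. Hence, for any prior on such pairs $(K_\Psi,f_v)$,
$$\mathbb P\big(|\pi_N\widehat f-\eta v|\ge\eta/4\big)\ge1/2\ \Longrightarrow\ \text{the maximal risk of }\widehat f\text{ is}\gtrsim N^{-2s}. \tag{5.7}$$

We fix a cut-off $\chi(z)=\chi_0(|z|^2)\in[0,1]$, with $\chi_0$ smooth, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge1$. Its derivatives are bounded independently of the dimension.

For $N\ge8$, the Varshamov–Gilbert bound [22, Lemma 2.9] provides a set $\mathcal V_N$ of at least $2^{N/8}$ unit vectors of $\mathbb R^N$, at mutual distances at least $1/\sqrt2$.

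#### The sequential rate (i)

• *The term $\psi_n$ and the first term of $\psi_{m,\delta}$.* Suppose that $\Lambda w+\sigma\dot W$ is observed, with $\sigma\le1$, $w\in\mathcal W^s$ and $w_1=0$. The minimax risk for $w$ is classically of order $\sigma^{4s/(2s+2\nu+1)}$; see [3]. Taking $K=\Lambda$ gives $\mathcal R_r\gtrsim\psi_n$, for every $q$.

Next take the linear operator $K(x)=\Lambda(x-x_1w)$, which lies in $\mathcal G(2)$, and $f=(e_1+w)/2$. Then $K(f)=g_1/2$, so $y$ carries no information. Since $|x_1|\le2$ on $\mathbb B$, each experiment can be simulated from a fresh copy of $\Lambda w+(\delta/2)\dot W$ by adding independent noise. The mean of $m$ such copies is sufficient. Hence $\mathcal R_r\gtrsim(\delta^2/m)^{2s/(2s+2\nu+1)}$.

• *The other two terms.* Let $T=B/\sqrt N$. With probability at least $1-2e^{-N/2}$, we have $\|\Gamma\|\le6\sqrt N$, and $\Gamma$ without its first row has smallest singular value at least $\sqrt N$. On this event, for $z=z_\perp+av$ with $z_\perp\perp v$,
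$$|Tz|\ge|z_\perp|\qquad\text{and}\qquad|Tz|\ge|a|/4-6|z_\perp|.$$
Therefore $|z|/29\le|Tz|\le7|z|$. Put
$$S(z)=\chi(z/H_N)z,\qquad\Psi(z)=\big(z-S(z),\,TS(z)\big).$$
The map $S$ is $C$-Lipschitz, with $|S|\le H_N$ and $[S]_p\le CH_N^{1-p}=CN^{\nu p}$. On the above event, $z$ is recovered from $\Psi(z)$ by a linear map of bounded norm. So $\Psi$ is admissible on that event.

Since $\kappa>0$, we have $\eta\le H_N/2$ for large $N$. Then $\Psi(\eta v)=(0,\eta\mu/\sqrt N)$, and $y$ carries no information on $(v,\Gamma)$. Apart from known terms and independent noise, an experiment at $u$ returns
$$\frac{H_N}{\sqrt N}\,(Bw+\sigma\zeta),\qquad w=\frac{S(\pi_Nu)}{H_N},\qquad\sigma=\frac{\sqrt N\delta}{H_N}.$$
Proposition 5.5 applies when $m\le cN(1+N\delta^2/H_N^2)$. This holds for
$$N=\Big\lceil C\min\Big\{m,\ (m\delta^{-2})^{\frac1{2+2\nu p/(p-1)}}\Big\}\Big\rceil$$
with $C$ large. Discarding the event on which $\Psi$ is not admissible leaves an error probability of at least $3/4-2e^{-N/2}\ge1/2$. Now (5.7) gives the two remaining terms. ∎

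#### The case $q\le1$ (iii)

Let $N=\lceil8\log_2(4m)\rceil$ and draw $v$ uniformly in $\mathcal V_N$. Put
$$\chi_v(z)=\chi\big(4(z-\eta v)/\eta\big),\qquad\Psi(z)=\big(z-\eta\chi_v(z)v,\ \eta\chi_v(z)\big).$$
The functions $\chi_v$ have disjoint supports. The map $\Psi$ is $C$-Lipschitz, and $z$ is recovered from $\Psi(z)$ by a linear map of norm at most $2$. Moreover $[\Psi]_p\le C\eta^{1-p}\le CN^{\nu p}$, because $\kappa\le0$. Finally, $\Psi(\eta v)=(0,\eta)$ does not depend on $v$.

Consider a *reference run* of the procedure. It has the same $y$, noises and seed, but its experiments are answered with $\Psi(z)=(z,0)$. This run is independent of $v$. It coincides with the true run unless one of its trial functions $u$ has $\chi_v(\pi_Nu)\ne0$, which happens for at most $m$ values of $v$. Its output satisfies $|\pi_N\widehat f-\eta v|<\eta/4$ for at most one $v$.

Since $(m+1)/\#\mathcal V_N\le1/2$, the claim follows from (5.7). ∎

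#### A limited number of rounds (ii)

• *The operator.* For a large constant $a\ge2$, let
$$N_0=\lceil8\log_2(4m)\rceil,\qquad N_j=\lceil a^jN_{j-1}^q\rceil,\qquad\bar\eta_j=2^{-j-1}(2N_j)^{-s-\nu}.$$
The blocks $(N_j,2N_j]$ are disjoint. Draw $v_0,\dots,v_r$ independently, with $v_j$ uniform in $\mathcal V_{N_j}$. Let $\bar v_j\in\mathbb G$ have coordinates $v_j$ on the $j$-th block and $0$ elsewhere. Put $\chi_{-1}=1$ and
$$\chi_j(x)=\chi\Big(\frac{4(\pi_{N_j}x-\bar\eta_jv_j)}{\bar\eta_j}\Big),\qquad K(x)=\Lambda x-\sum_{j=0}^r\bar\eta_j\,\chi_{j-1}(x)\,\bar v_j. \tag{5.8}$$
Define $f$ by $\Lambda f=\sum_j\bar\eta_j\bar v_j$. Then $f\in\mathcal W^s$ and $K(f)=0$.

For $j\ge1$, the $j$-th term in (5.8) has Lipschitz constant at most $C\bar\eta_j/\bar\eta_{j-1}\le Ca^{-j(s+\nu)}$ with respect to $|\cdot|$. Since $q(s+\nu)=sp$, its seminorm $[\cdot]_p$ is at most
$$C\bar\eta_j\,\bar\eta_{j-1}^{-p}N_{j-1}^{-\nu p}\le C2^{jp}N_j^{-s-\nu}N_{j-1}^{sp}\le C\big(2^pa^{-s-\nu}\big)^j .$$
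For large $a$, both series have sum at most $1/2$. The sum in (5.8) also has $\|\cdot\|_{s+\nu}$-norm at most $1$. Hence $K\in\mathcal G(2)$, whatever $r$ is.

• *Each round reveals one direction.* In the reference run, answer the experiments of round $j$ using only the terms $0,\dots,j-1$ of the sum in (5.8). Its trial functions in rounds $1,\dots,i+1$ are then independent of $v_i$, and its output is independent of $v_r$.

The true run coincides with the reference run unless, for some $i<r$, one of the reference trial functions $u$ of rounds $1,\dots,i+1$ has $\chi_i(u)\ne0$. For a given $i$, this has probability at most $m2^{-N_i/8}$. The reference output satisfies $|\pi_{N_r}\widehat f-\bar\eta_rv_r|<\bar\eta_r/4$ with probability at most $2^{-N_r/8}$.

These probabilities sum to at most $2m2^{-N_0/8}\le1/2$. As in (5.7), $\mathcal R_r\gtrsim4^{-r}N_r^{-2s}$.

Finally, the recursion $\log N_j\le q\log N_{j-1}+j\log a+\log2$ gives $N_r\le(CN_0)^{q^r}$. Since $r\le Cq^r$, we obtain (ii). ∎

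### 5.4 Proof of Theorem 3.3

#### Linear operators (i)

For the lower bound, the first two constructions in the proof of Theorem 3.2(i) are already linear. In the third, take $\Psi=T$. Since $|\pi_Nu|\le2N^{-\nu}$ on $\mathbb B$, the argument applies with $H_N$ replaced by $2N^{-\nu}$.

For the upper bound, take $N$ as in the proof of Theorem 3.1(i), with $p/(p-1)$ replaced by $1$. As $s\ne1/2$,
$$Z:=\sum_{k\le N}k^{-2s}\lesssim1\vee N^{1-2s}.$$
Run $m_k=\lceil mk^{-2s}/(2Z)\rceil$ experiments at $e_k$ for each $k\le N$. This uses at most $m/2+N\le m$ experiments.

The averaged outputs form a matrix $\widehat K=P_NKP_N+\delta\,\Gamma\operatorname{diag}(m_k^{-1/2})$, where $\Gamma$ is a square standard Gaussian matrix. With probability at least $1-Ce^{-N/2}$ we have $\|\Gamma\|\le3\sqrt N$. Then, for all $x\in\mathcal W^s\cap V_N$,
$$\|\widehat Kx-P_NKx\|\le3\delta\sqrt{2NZ/m}\le\eta_N .$$
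Apply Lemma 5.1 to the pairs $(x,\widehat Kx)$. ∎

#### Access to the adjoint (ii)

For the lower bound, use again the first two constructions. An adjoint experiment on $K(x)=\Lambda(x-x_1w)$ involves $w$ only through a scalar product $\langle\Lambda w,h\rangle$ with $\|h\|\le1$. It too can be simulated from a copy of $\Lambda w+(\delta/2)\dot W$.

For the upper bound, take $N=c(n\wedge m\delta^{-2})^{1/(1+2s+2\nu)}$, so that the last two terms of (5.4) are at most $\gamma^2$. Use the levels of the proof of Theorem 3.1(i) with $\lambda_j=2$, and the same initial round. Then $J\lesssim\log(n+1)$. We fix a large integer $I$ and a small $\varepsilon$, then $\bar N$, and then $\gamma$.

At level $j$, write $\eta=\eta_{N_j}$ and $L=DF(0)$, where $F$ is centred at $x_{j-1}$. Let
$$\mathcal S=\{\xi\in V_{N_j}:\ |\xi|\le\rho_j,\ x_{j-1}+\xi\in\mathcal W^s\}.$$
This set is convex, with diameter $O(\eta)$. By Lemma 5.3, $\|F(\xi)-F(0)-L\xi\|\le\varepsilon\eta$ on $\mathcal S$ when $\bar N$ is large. So the pairs $(x_{j-1}+\xi,F(0)+L\xi)$ satisfy (b) and (c). By Lemma 5.1, it suffices to minimise over $\mathcal S$, to within $\eta^2/2$, the function
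$$\Phi(\xi)=\tfrac12\|w(\xi)\|^2,\qquad w(\xi)=F(0)+L\xi-P_{N_j}y .$$
Given (5.5) at level $j-1$, we have $\|w\|\le C\eta$ on $\mathcal S$.

Let $M_j=\lceil m(N_j/N)^{1/4}/(40I)\rceil$. To estimate $\nabla\Phi(\xi)=L^*w(\xi)$, first average $M_j$ direct experiments at $x_{j-1}+\xi$. This gives $\widehat w\in V_{N_j}$ with $\|\widehat w-w(\xi)\|\le2\varepsilon\eta$. Then average $M_j$ adjoint experiments at $(x_{j-1},\widehat w/\|\widehat w\|)$. This gives $L^*\widehat w$ with error, in $(V_{N_j},|\cdot|)$, at most
$$3N_j^\nu\delta\sqrt{t_j/M_j}\,\|\widehat w\|\le\varepsilon\|\widehat w\|.$$
By (5.3), both bounds hold with probability at least $1-2e^{-t_j}$ when $\gamma$ is small. The gradient is thus known to within $C\varepsilon\eta$.

Run $I$ steps of the Frank–Wolfe method [13] on $\mathcal S$, with these gradients and step sizes $a_i=2/(i+2)$. By convexity, the optimality gaps satisfy
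$$h_{i+1}\le(1-a_i)h_i+Ca_i\varepsilon\eta^2+Ca_i^2\eta^2 .$$
Hence $h_I\le C(1/I+\varepsilon)\eta^2\le\eta^2/2$, and (5.5) follows.

These levels use $2I\sum_jM_j\le m/3+2IJ\le m/2$ experiments. The total probability of failure is at most $Ce^{-N}+2IJe^{-\sqrt N}\lesssim N^{-2s}$. ∎
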